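\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\P{\mathsf P}
\def\E{\mathsf E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathscr F}
\def\En{\mathcal E}

\begin{document}

\begin{center}
{\LARGE\bf Chung's law of the iterated logarithm for stationary processes under the quenched invariance principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that an ergodic process with stationary increments obeys Chung's law of the iterated logarithm, with the exact constant, whenever it satisfies the quenched invariance principle with a non-degenerate Brownian or isotropic stable limit. No moment, mixing or rate condition is added. The Donsker--Varadhan law for occupation measures holds under the same assumption, and both laws hold in both directions of time. This extends the theorem of Jain and Pruitt to square integrable martingale differences, to the Maxwell--Woodroofe and Doukhan--Massart--Rio conditions, to Birkhoff sums and to random walks among ergodic conductances. The annealed invariance principle is not sufficient, even for bounded sequences.

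\smallskip
{\bf Keywords:} Chung's law of the iterated logarithm; quenched invariance principle; stationary process; occupation measure; small deviation; random conductance model

{\bf AMS 2020 subject classifications:} 60F15; 60F17; 60G10; 60K37
\end{abstract}

\section{Introduction}

Consider the partial sums $S_n=X_1+\cdots+X_n$ of i.i.d.\ random variables with mean zero and variance $\sigma^2\in(0,\infty)$. Under a third moment, Chung (1948) found how slowly their maximum can grow:
\begin{equation}\label{chung}
\liminf_{n\to\infty}\sqrt{\frac{\log\log n}{n}}\,\max_{k\le n}|S_k|=\frac{\pi\sigma}{\sqrt8}\quad a.s.
\end{equation}
He later asked whether the second moment is enough, and Jain and Pruitt (1975) proved that it is. For Brownian motion and symmetric stable processes, Donsker and Varadhan (1977) placed laws of this type within a general theorem, which describes all limit points of the rescaled occupation measures. Jain (1982) carried that theorem over to i.i.d.\ sums in a domain of attraction.

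For stationary ergodic sequences, the usual (limsup) law of the iterated logarithm is known under essentially the conditions of the central limit theorem. See Stout (1970) for martingale differences, Rio (1995) for strongly mixing sequences, and Cuny (2017) for the condition of Maxwell and Woodroofe (2000). The theory of (\ref{chung}) has stayed behind. Its standard proof for dependent variables couples $S_n$ with a Brownian motion up to an error $o(\sqrt{n/\log\log n})$, as in Jain, Jogdeo and Stout (1975). Such a coupling needs more than two moments even in the i.i.d.\ case (Major (1976)). For random walks among random conductances, Kumagai and Nakamura (2016) and Cho, Kim and Lee (2022) proved liminf laws from heat kernel or exit time estimates, without identifying the constant. As far as we know, (\ref{chung}) has not been established under any of the three minimal conditions just mentioned, or for general ergodic conductances.

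The proofs for independent variables avoid a coupling. They rest on the small deviation estimate of Mogul'skii (1974), which gives
\begin{equation}\label{mog}
\P\Big(\max_{k\le n}|S_k|\le c\sqrt{n/\log\log n}\Big)=(\log n)^{-\pi^2\sigma^2/(8c^2)+o(1)}.
\end{equation}
This route is also closed, because (\ref{mog}) is false for some bounded stationary ergodic martingale differences (Proposition \ref{examples}).

In this paper we prove that (\ref{chung}), and the whole Donsker--Varadhan law, follow from one qualitative property: the invariance principle holds conditionally on almost every past. This {\em quenched} invariance principle is available in all the situations above. The implication is special to the liminf law, since the same property does not imply the limsup law.

We cut time into about $\log\log n$ blocks, apply the invariance principle in each block uniformly in the starting point, and iterate. This scheme goes back to Mogul'skii (1974) and de Acosta (1983). Zhang (2015) used it under a sub-linear expectation, where the blocks are not independent in the classical sense. Two new difficulties arise here. First, the conditional law of a block is under control only at certain good times, so we start the blocks at stopping times. Second, without a rate of convergence we can neither exclude long stretches of bad times nor use the second Borel--Cantelli lemma. Both obstacles are removed by the recurrence formula of Kac (1947), applied to the set of good pasts and to the set on which the conclusion is supposed to fail.

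Section \ref{basic} fixes the setting. In Section \ref{main} we state the results and deduce them from two theorems, which are proved in Sections \ref{upper} and \ref{recur}. The estimates for a single block are given in Section \ref{block}, and the counterexamples in Section \ref{ex}.

\section{Basic settings}\label{basic}

\subsection{Processes with stationary increments}

Let $\theta$ be a bijective, bimeasurable, measure preserving and {\em ergodic} transformation of a probability space $(\Omega,\F,\P)$. Let $\F_0\subset\F$ be a $\sigma$-field with $\F_0\subset\theta^{-1}\F_0$, and put $\F_n=\theta^{-n}\F_0$. We consider an $\R^d$-valued c\`adl\`ag process $(S_t)_{t\in\R}$ such that $S_0=0$, $S_t$ is $\F_1$-measurable for $0\le t\le1$, and
$$S_{n+t}-S_n=S_t\circ\theta^n,\qquad n\in\Z,\ t\in\R.$$
Thus $S_t-S_s$ is $\F_n$-measurable for $s,t\le n$. The main example comes from a sequence $X_k=X_0\circ\theta^k$ with $X_0$ measurable with respect to $\F_0$. Then $S_t=\sum_{0<k\le t}X_k$ for $t\ge0$ and $S_t=-\sum_{t<k\le0}X_k$ for $t<0$.

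For $F\in\F$, an integer $j$ is called an {\em $F$-time} if $\theta^j\omega\in F$. If $\P(F)>0$, there are almost surely arbitrarily large $F$-times. All our stopping times are non-negative and integer valued. For an a.s.\ finite stopping time $\tau$ and bounded measurable $f$, splitting over the values of $\tau$ gives
\begin{equation}\label{markov}
\E[f\circ\theta^\tau\,|\,\F_\tau]=\E[f\,|\,\F_0]\circ\theta^\tau .
\end{equation}

\subsection{The limit process}

Let $0<\alpha\le2$ and let $A$ be an invertible $d\times d$ matrix. Let $Z$ be the L\'evy process with $\E e^{i\langle\xi,Z_t\rangle}=e^{-t|A\xi|^\alpha}$. Its Dirichlet form is
$$\En(\varphi)=(2\pi)^{-d}\int|A\xi|^\alpha|\widehat\varphi(\xi)|^2d\xi\in[0,\infty],\qquad\varphi\in L^2(\R^d).$$
For $\alpha=2$, $Z$ is a Brownian motion with an arbitrary non-singular covariance $\Sigma$, and $\En(\varphi)=\frac12\int\langle\nabla\varphi,\Sigma\nabla\varphi\rangle$. For $\alpha<2$, $\En(\varphi)=\frac12\iint(\varphi(x+y)-\varphi(x))^2dx\,\Pi(dy)$, where $\Pi$ is the L\'evy measure.

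Fix any norm $\|\cdot\|$ on $\R^d$, and write $B_c=\{x:\|x\|<c\}$. The principal Dirichlet eigenvalue of $B_1$ is
$$\lambda=\inf\{\En(\varphi):\varphi\in C_c^\infty(B_1),\ \|\varphi\|_2=1\}.$$
By scaling, that of $B_c$ is $\lambda c^{-\alpha}$. For Brownian motion on the line with variance $\sigma^2$ and the usual norm, $\lambda=\pi^2\sigma^2/8$. For $V\in C_c(\R^d)$ we set
$$\Lambda(V)=\sup\Big\{\int V\varphi^2-\En(\varphi):\|\varphi\|_2\le1\Big\}\ge0 .$$

\subsection{The quenched invariance principle}

Let $b>0$ be continuous, increasing and regularly varying with index $1/\alpha$. For integers $m,T\ge1$, let $Q^\omega_{m,T}$ be a regular conditional distribution, given $\F_0$, of $(S_{mu}/b(m))_{0\le u\le T}$ in the Skorokhod space $D[0,T]$. Let $Q_T$ be the law of $Z$ in this space.

\begin{definition}
We say that {\rm(Q)} holds if $Q^\omega_{m,1}\to Q_1$ weakly as $m\to\infty$, for almost every $\omega$.
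\end{definition}

Replacing $m$ by $mT$ shows that (Q) implies $Q^\omega_{m,T}\to Q_T$ a.s.\ for each $T$. Hence, for every open neighbourhood $\mathcal N$ of $Q_T$, the {\em good sets}
\begin{equation}\label{good}
G(\mathcal N,m_0)=\{\omega:Q^\omega_{m,T}\in\mathcal N\text{ for all }m\ge m_0\}\in\F_0
\end{equation}
have probability tending to $1$ as $m_0\to\infty$. Suppose that a stopping time $\tau$ is a $G(\mathcal N,m_0)$-time and that $m\ge m_0$. Then by (\ref{markov}), the conditional law of $((S_{\tau+mu}-S_\tau)/b(m))_{0\le u\le T}$ given $\F_\tau$ belongs to $\mathcal N$. This is the only way in which (Q) will be used.

\section{Main results}\label{main}

For $t\ge16$ put
$$a_t=b\Big(\frac t{\log\log t}\Big),\qquad M_t^\pm=\sup_{0\le s\le t}\|S_{\pm s}\|,\qquad L_t^\pm=\frac1t\int_0^t\delta_{S_{\pm s}/a_t}\,ds.$$
Every statement containing $\pm$ is asserted for both signs. We begin with Chung's law.

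\begin{theorem}\label{thChung}
If {\rm(Q)} holds, then
$$\liminf_{t\to\infty}\frac{M_t^\pm}{a_t}=\lambda^{1/\alpha}\quad a.s.$$
\end{theorem}

The second result is the Donsker--Varadhan law.

\begin{theorem}\label{thDV}
If {\rm(Q)} holds, then almost surely the set of vague limit points of $L_t^\pm$ as $t\to\infty$ is
$$\mathcal K=\{\varphi^2dx:\ \varphi\ge0,\ \|\varphi\|_2\le1,\ \En(\varphi)\le1\}.$$
\end{theorem}

\begin{corollary}\label{corLp}
If {\rm(Q)} holds and $0<p<\infty$, then almost surely
$$\liminf_{t\to\infty}\frac1{t\,a_t^p}\int_0^t\|S_{\pm s}\|^pds=\inf\Big\{\int\|x\|^p\varphi^2dx:\|\varphi\|_2=1,\ \En(\varphi)\le1\Big\}.$$
\end{corollary}

We give three applications.

\begin{corollary}\label{corSeq}
Let $X_0$ be real, centered, square integrable and $\F_0$-measurable. Assume that
\begin{equation}\label{proj}
\sum_{n\ge1}n^{-3/2}\big\|\E(S_n|\F_0)\big\|_2<\infty\qquad\text{or}\qquad\sum_{k\ge0}\big\|X_0\,\E(X_k|\F_0)\big\|_1<\infty .
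\end{equation}
Then $\sigma^2=\lim\E S_n^2/n$ exists. If $\sigma>0$, then (\ref{chung}) holds, and
\begin{equation}\label{L2}
\liminf_{n\to\infty}\frac{\log\log n}{n^2}\sum_{k\le n}S_k^2=\frac{\sigma^2}8\quad a.s.
\end{equation}
Both laws remain true with $S_{-k}$ in place of $S_k$.
\end{corollary}

\begin{remark}\rm
Square integrable martingale differences satisfy both conditions in (\ref{proj}). The first condition holds for $\rho$-mixing sequences with $\sum\rho(2^k)<\infty$; see Cuny and Merlev\`ede (2014). The second holds under the condition of Doukhan, Massart and Rio (1994), and in particular for bounded sequences with summable strong mixing coefficients; see Dedecker, Merlev\`ede and Peligrad (2014).
\end{remark}

\begin{corollary}\label{corMap}
Let $f$ be an ergodic measure preserving map of a standard probability space $(\mathbb M,\nu)$, with transfer operator $K$. Let $h\in L^2(\nu)$ be centered, with
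$$\sum_nn^{-3/2}\Big\|\sum_{j=1}^nK^jh\Big\|_2<\infty\qquad\text{or}\qquad\sum_k\|hK^kh\|_1<\infty .$$
If the asymptotic variance $\sigma^2$ of the Birkhoff sums $\sum_{j<n}h\circ f^j$ is positive, then these sums satisfy (\ref{chung}) and (\ref{L2}), $\nu$-almost everywhere.
\end{corollary}

\begin{corollary}\label{corRCM}
Let $w=(w_e)$ be stationary ergodic positive conductances with finite mean on the nearest neighbour edges of $\Z^d$. Let $Y$ be the walk started at $0$ which crosses an adjacent edge $e$ at rate $w_e$. Suppose that for almost every $w$ the process $Y_{m\cdot}/\sqrt m$ converges in law to a Brownian motion with a deterministic non-singular covariance $\Sigma$. Then for almost every $w$,
$$\liminf_{t\to\infty}\sqrt{\frac{\log\log t}t}\,\sup_{s\le t}\|Y_s\|=\sqrt\lambda\quad a.s.,$$
where $\lambda$ is the principal Dirichlet eigenvalue of $-\frac12\nabla\cdot\Sigma\nabla$ in $B_1$.
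\end{corollary}

The hypothesis on $Y$ holds if $\E w_e^p+\E w_e^{-q}<\infty$ for some $p,q>1$ with $1/p+1/q<2/d$ and $d\ge2$ (Andres, Deuschel and Slowik (2015)). For $d\ge3$ the bound $2/d$ can be replaced by $2/(d-1)$ (Bella and Sch\"affner (2020)).

The next proposition shows that the word ``quenched'' cannot be dropped, and that the two classical routes to (\ref{chung}) are not available under (Q). In it, $d=1$, $b(t)=\sqrt t$, and $Z$ is a Brownian motion.

\begin{proposition}\label{examples}
There are stationary ergodic sequences with the following properties.
\begin{description}
\item[\rm(a)] $X_0$ is bounded and $Q^\omega_{m,1}\to Q_1$ in probability, so that Donsker's theorem holds, but the liminf in (\ref{chung}) is $+\infty$ a.s.
\item[\rm(b)] {\rm(Q)} holds, but $\limsup|S_n|/\sqrt{n\log\log n}=\infty$ a.s.
\item[\rm(c)] $(X_k)$ is a bounded martingale difference sequence with positive variance, but $\P(\max_{k\le n}|S_k|=0)\ge1/\log\log n$ for all large $n$.
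\end{description}
\end{proposition}

We now deduce the theorems and corollaries from Theorems \ref{thUpper} and \ref{thRecur}, which are proved later.

\bigskip
{\bf Proof of Theorem \ref{thDV}.} For a sub-probability measure $\mu$, let $I(\mu)=\En(\varphi)$ if $\mu=\varphi^2dx$ with $\varphi\ge0$. Let $I(\mu)=\infty$ for all other finite signed measures. The function $I$ is convex, by the formulas for $\En$ in Section \ref{basic}. It is vaguely lower semicontinuous, because a bounded sequence in $H^{\alpha/2}(\R^d)$ has a subsequence which converges weakly in this space and strongly in $L^2_{\rm loc}$. Since $\En(|\varphi|)\le\En(\varphi)$, its Legendre transform is $\Lambda$. The Fenchel--Moreau theorem gives
$$I(\mu)=\sup_{V\in C_c(\R^d)}\Big\{\int Vd\mu-\Lambda(V)\Big\}.$$
By Theorem \ref{thUpper}, $\limsup\int VdL_t^\pm\le\Lambda(V)+1$ a.s.\ for each $V$. Both sides are Lipschitz in $V$ for the uniform norm, so this holds a.s.\ for all $V\in C_c(\R^d)$ at once. Hence every limit point $\mu$ satisfies $I(\mu)\le1$, that is, $\mu\in\mathcal K$.

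For the converse, let $\mathcal K_0$ be the set of measures $\varphi^2dx$ with $\varphi\in C_c^\infty(\R^d)$, $\|\varphi\|_2=1$ and $\En(\varphi)<1$. We check that $\mathcal K_0$ is vaguely dense in $\mathcal K$. Given $\psi^2dx\in\mathcal K$, approximate $(1-\epsilon)\psi$ in $H^{\alpha/2}$ by $\psi_1\in C_c^\infty$ with $\|\psi_1\|_2<1$ and $\En(\psi_1)<1$. Take $\chi\in C_c^\infty(\R^d\setminus\{0\})$ with $\|\chi\|_2^2=1-\|\psi_1\|_2^2$, and put $\chi_R=R^{-d/2}\chi(\cdot/R)$. For large $R$ the supports of $\psi_1$ and $\chi_R$ are disjoint, and $\En(\chi_R)=R^{-\alpha}\En(\chi)$. So $(\psi_1+\chi_R)^2dx$ is in $\mathcal K_0$ for large $R$, and it tends vaguely to $\psi_1^2dx$. This proves the density.

By Theorem \ref{thRecur}, almost surely every member of a countable dense subset of $\mathcal K_0$ is a limit point. The set of limit points is closed, so it contains $\mathcal K$. $\Box$

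\bigskip
{\bf Proof of Theorem \ref{thChung}.} If $c^\alpha>\lambda$, there is $\varphi\in C_c^\infty(B_c)$ with $\|\varphi\|_2=1$ and $\En(\varphi)<1$. Theorem \ref{thRecur} then gives $\liminf M_t^\pm/a_t\le c$ a.s.

Conversely, take $\omega$ for which Theorem \ref{thDV} holds, and suppose that $\liminf M_t^\pm/a_t<c$. Along a subsequence, $L_t^\pm$ is carried by $B_c$ and converges to a probability measure $\varphi^2dx\in\mathcal K$. The function $\varphi$ vanishes outside the closure of $B_c$. Mollification does not increase $\En$. Hence for each $c'>c$ there are functions in $C_c^\infty(B_{c'})$ with energy at most $1$ and $L^2$ norm arbitrarily close to $1$. So $\lambda(c')^{-\alpha}\le1$, and therefore $c\ge\lambda^{1/\alpha}$. $\Box$

\bigskip
{\bf Proof of Corollary \ref{corLp}.} The quantity under the liminf is $\int\|x\|^pdL_t^\pm$. Along any sequence on which it is bounded, $L_t^\pm$ is tight, so its limit points are probability measures in $\mathcal K$. Lower semicontinuity of $\mu\mapsto\int\|x\|^pd\mu$ gives the inequality $\ge$.

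By dilation, cut-off, mollification and normalization, the infimum is unchanged if we require $\varphi\in C_c^\infty$ and $\En(\varphi)<1$. For such a $\varphi$, Theorem \ref{thRecur} gives a sequence along which $L_t^\pm\to\varphi^2dx$ with supports in a fixed ball. This gives the inequality $\le$. $\Box$

\bigskip
{\bf Proof of Corollary \ref{corSeq}.} Under either condition in (\ref{proj}), $\sigma^2$ exists, and for almost every $\omega$ the conditional law given $\F_0$ of the polygonal process $S_{m\cdot}/\sqrt m$ converges in $C[0,1]$ to that of a Brownian motion with variance $\sigma^2$. This is Theorem 2.7 of Cuny and Merlev\`ede (2014) for the first condition, and Theorem 2.1 of Dedecker, Merlev\`ede and Peligrad (2014) for the second. So (Q) holds, and Theorem \ref{thChung} gives (\ref{chung}). For (\ref{L2}), apply Corollary \ref{corLp} and Heisenberg's inequality $\int x^2\varphi^2\cdot\int(\varphi')^2\ge\frac14\|\varphi\|_2^4$, which is an equality for centered Gaussian functions. $\Box$

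\bigskip
{\bf Proof of Corollary \ref{corMap}.} The natural extension of $f$ is a stationary ergodic sequence $(\xi_j)_{j\in\Z}$ with marginal $\nu$ and $\xi_{j-1}=f(\xi_j)$. Take $\F_0=\sigma(\xi_0)$ and $X_j=h(\xi_j)$. Then $\E(X_j|\F_0)=K^jh(\xi_0)$ for $j\ge0$, so (\ref{proj}) holds. Since $\sum_{j<n}h(f^j\xi_0)=-S_{-n}$, the result is the backward part of Corollary \ref{corSeq}. $\Box$

\bigskip
{\bf Proof of Corollary \ref{corRCM}.} Let $w^{(t)}$ be the environment seen from $Y_t$. Under the averaged law it is a stationary, reversible and ergodic Markov process (De Masi, Ferrari, Goldstein and Wick (1989)). By the spectral theorem, its time-one kernel fixes only the constants. The sequence
$$\xi_n=\big(w^{(n)},(Y_{n-1+u}-Y_{n-1})_{0\le u\le1}\big)$$
is a stationary Markov chain whose transitions depend only on the first coordinate. So its bounded harmonic functions are constant, and it is ergodic. Extend it to $n\in\Z$, put $\F_0=\sigma(\xi_n,n\le0)$, and build $S$ from the second coordinates. Given $\F_0$, the process $(S_t)_{t\ge0}$ is the walk in the environment $w^{(0)}$, so (Q) holds. Theorem \ref{thChung} and Fubini's theorem finish the proof. $\Box$

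\section{Estimates for a single block}\label{block}

The two lemmas of this section concern only $Z$ and laws close to that of $Z$. We write $\P_x$ and $\E_x$ when $Z$ starts at $x$.

\begin{lemma}\label{lemUp}
Let $V\in C_c(\R^d)$ and $\epsilon>0$. For every sufficiently large integer $T$ and every $\delta>0$, there are $R<\infty$ and a neighbourhood $\mathcal N$ of $Q_T$ such that, for all $Q\in\mathcal N$,
$$\sup_{x\in\R^d}\int\exp\Big\{\int_0^TV(x+z(u))du\Big\}Q(dz)\le e^{(\Lambda(V)+\epsilon)T},\qquad Q\Big(\sup_{u\le T}\|z(u)\|>R\Big)\le\delta .$$
\end{lemma}

{\bf Proof.} Let $P_s^V$ be the Feynman--Kac semigroup of $Z$. Its norm on $L^2$ is at most $e^{\Lambda(V)s}$. Also $P_1^V$ is bounded from $L^2$ to $L^\infty$, since $Z_1$ has a bounded density. Hence $\sup_x|P_s^VV(x)|\le Ce^{\Lambda(V)s}$ for all $s\ge0$, and
$$\E_xe^{\int_0^TV(Z_u)du}=1+\int_0^TP_s^VV(x)\,ds\le1+CTe^{\Lambda(V)T}.$$
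For large $T$ the right side is strictly less than $e^{(\Lambda(V)+\epsilon)T}$.

If the first inequality failed in every neighbourhood, it would fail along some $Q^{(n)}\to Q_T$ and $x_n$, with either $x_n\to x$ or $\|x_n\|\to\infty$. In the first case the integrals converge to $\E_xe^{\int_0^TV(Z_u)du}$. In the second they converge to $1$, by tightness. Both are impossible. For the second inequality, choose $R$ with $\P(\sup_{u\le T}\|Z_u\|\ge R)<\delta$ and apply the portmanteau theorem. $\Box$

\bigskip
For the lower bound we recall some standard facts. The process $Z$ killed on leaving $D=B_c$ has a symmetric transition density which, at each positive time, is bounded, continuous and strictly positive on $D\times D$. See Chung and Zhao (1995) for $\alpha=2$ and Chen and Song (1997) for $\alpha<2$; the matrix $A$ is removed by a linear change of variables.

For a bounded continuous $U$, the killed Feynman--Kac kernel at time $t$ is within a factor $e^{t\|U\|_\infty}$ of this density. So the semigroup is compact, self-adjoint and positivity improving. The top eigenvalue of its generator,
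$$\Lambda_D(U)=\sup\Big\{\int U\varphi^2-\En(\varphi):\varphi\in C_c^\infty(D),\ \|\varphi\|_2=1\Big\},$$
is simple and isolated. The corresponding eigenfunction is bounded, and is bounded away from $0$ on compact subsets of $D$. The eigenfunction expansion then gives, for every non-empty open $O\subset D$,
\begin{equation}\label{FK}
\frac1t\log\E_x\Big[e^{\int_0^tU(Z_u)du};\ Z[0,t]\subset D,\ Z_t\in O\Big]\longrightarrow\Lambda_D(U),
\end{equation}
uniformly for $x$ in compact subsets of $D$.

\begin{lemma}\label{lemLow}
Let $\varphi\in C_c^\infty(B_c)$ with $\|\varphi\|_2=1$, and let $\gamma>\En(\varphi)$, $0<r<c$ and $\eta>0$. Let $V\in C_c(\R^d;\R^q)$ and $v=\int V\varphi^2$. Denote by $\mathcal A_T$ the set of $y\in D[0,T+1]$ such that
$$\sup_{0\le u\le T+1}\|y(u)\|<c+r,\qquad\sup_{T-1\le u\le T+1}\|y(u)\|<r,\qquad\Big|\frac1T\int_0^TV(y(u))du-v\Big|<\eta .$$
For every sufficiently large integer $T$ there is a neighbourhood $\mathcal N$ of $Q_{T+1}$ such that
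$$Q(x+z\in\mathcal A_T)\ge e^{-\gamma T}\qquad\text{for all }Q\in\mathcal N,\ \|x\|\le r.$$
\end{lemma}

{\bf Proof.} Take any points $x_t$ with $\|x_t\|\le r$. Consider the distribution of $t^{-1}\int_0^tV(Z_u)du$ under $\P_{x_t}$, restricted to the event $\{Z[0,t]\subset D,\ Z_t\in B_{r/2}\}$. By (\ref{FK}), the limiting logarithmic moment generating function of these measures is $\beta\mapsto\Lambda_D(\beta\cdot V)$, $\beta\in\R^q$. It is finite. It is differentiable everywhere, because a simple isolated eigenvalue depends analytically on a bounded perturbation. Its Legendre transform at $v$ is at most $\En(\varphi)$, since $\Lambda_D(\beta\cdot V)\ge\beta\cdot v-\En(\varphi)$.

We apply the lower bound of the G\"artner--Ellis theorem (Dembo and Zeitouni (1998), Theorem 2.3.6) to the normalized measures. As the $x_t$ are arbitrary, we obtain
$$\liminf_{t\to\infty}\frac1t\log\inf_{\|x\|\le r}\P_x\Big(Z[0,t]\subset D,\ Z_t\in B_{r/2},\ \Big|\frac1t\int_0^tV(Z_u)du-v\Big|<\frac\eta2\Big)\ge-\En(\varphi).$$
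Use this with $t=T-1$, and require in addition that $\sup_{u\le2}\|Z_{t+u}-Z_t\|<r/2$. The additional event is independent of the first one and has a fixed positive probability. For large $T$ the two events together imply $Z\in\mathcal A_T$. Hence, for large $T$,
$$\inf_{\|x\|\le r}\P_x(Z\in\mathcal A_T)>e^{-\gamma T}.$$

Every path in $\mathcal A_T$ that is continuous at $T-1$ is an interior point of $\mathcal A_T$, and $Z$ is a.s.\ continuous at $T-1$. So $Q^{(n)}\to Q_{T+1}$ and $x_n\to x$ imply
$$\liminf_nQ^{(n)}(x_n+z\in\mathcal A_T)\ge\P_x(Z\in\mathcal A_T).$$
The lemma follows from the compactness of $\{\|x\|\le r\}$. $\Box$

\section{Upper bounds for the occupation measures}\label{upper}

This section proves the following theorem. The bad times are discarded by the ergodic theorem, at no cost in probability.

\begin{theorem}\label{thUpper}
If {\rm(Q)} holds and $V\in C_c(\R^d)$, then $\limsup_{t\to\infty}\int VdL_t^\pm\le\Lambda(V)+1$ a.s.
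\end{theorem}

{\bf Proof.} Write $\Lambda=\Lambda(V)$, and fix $\epsilon\in(0,1)$ and $\beta>1$. Choose $T$ as in Lemma \ref{lemUp}, then $\delta$ with $2\delta^\epsilon\le e^{-2T}$, and then $R$ and $\mathcal N$. Let $G=G(\mathcal N,m_0)$ be a good set (\ref{good}) with $\P(G)>1-\epsilon$. Let $V$ vanish outside $B_{R_0}$. Choose a finite set $\mathcal Y\subset\R^d$ such that, whenever $\|x\|\le R+R_0$, some $y\in\mathcal Y$ satisfies $\|V(x+\cdot)-V(y+\cdot)\|_\infty\le\epsilon$.

For large $k$, define $t_k$ by $t_k/\log\log t_k=[\beta^k]$. We abbreviate
$$t=t_k,\qquad m=[\beta^k],\qquad n=\lceil t\rceil,\qquad\ell=\frac tm=\log\log t,\qquad N=\Big\lceil\frac n{Tm}\Big\rceil .$$
Then $a_t=b(m)$, $\ell\le TN\le\ell+T+1$, and $e^\ell$ is of order $k$.

Let $\tau_0$ be the first non-negative $G$-time, and let $\tau_{i+1}$ be the first $G$-time not smaller than $\tau_i+Tm$. The $i$-th block is the interval $[\tau_i,\tau_i+Tm)$. Put
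$$y_i=\frac{S_{\tau_i}}{b(m)},\qquad Y_i(x)=\frac1m\int_{\tau_i}^{\tau_i+Tm}V\Big(x+\frac{S_s}{b(m)}\Big)ds.$$
Call the $i$-th block {\em wide} if $\sup_{0\le s\le Tm}\|S_{\tau_i+s}-S_{\tau_i}\|>Rb(m)$. Let $F_k$ be the event that at least one of the following occurs.
\begin{description}
\item[\rm(i)] $\sum_{i=j}^{l-1}Y_i(y-y_j)>(\Lambda+\epsilon)TN+(1+\epsilon)\ell$ for some $0\le j<l\le N$ and $y\in\mathcal Y$.
\item[\rm(ii)] At least $\epsilon N$ of the first $N$ blocks are wide.
\end{description}
For fixed $j$ and $y$, Lemma \ref{lemUp} shows that
$$\exp\Big\{\sum_{i=j}^{l-1}\big(Y_i(y-y_j)-(\Lambda+\epsilon)T\big)\Big\},\qquad l\ge j,$$
is a supermartingale with respect to $(\F_{\tau_l})$. By the maximal inequality and $\Lambda\ge0$, the probability of (i) is at most $N|\mathcal Y|e^{-(1+\epsilon)\ell}$. Each block is wide with conditional probability at most $\delta$. So the probability of (ii) is at most $2^N\delta^{\epsilon N}\le e^{-2\ell}$. Since $N=O(\log k)$,
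\begin{equation}\label{sumF}
\sum_k\P(F_k)<\infty .
\end{equation}

Let $D_k$ be the event that at most $\epsilon n$ integers in $[0,n)$ are not $G$-times. We claim that on $D_k\setminus F_k$,
\begin{equation}\label{unif}
\sup_{x\in\R^d}\frac1m\int_0^nV\Big(x+\frac{S_s}{b(m)}\Big)ds\le(\Lambda+2\epsilon)TN+(1+\epsilon)\ell+\|V\|_\infty\Big(\epsilon TN+\frac{\epsilon n}m+T\Big).
\end{equation}
Let $N'\le N$ be the number of blocks contained in $[0,n)$. Every non-negative $G$-time lies in a block. So the part of $[0,n)$ outside these $N'$ blocks has length at most $\epsilon n+Tm$.

Given $x$, let $j$ be the first index less than $N'$ with $\|x+y_j\|\le R+R_0$, and put $j=N'$ if there is none. For $i<j$ we have $Y_i(x)=0$ unless the block is wide. These blocks therefore contribute at most $\epsilon NT\|V\|_\infty$. If $j<N'$, choose $y\in\mathcal Y$ for the point $x+y_j$. Then $Y_i(x)\le Y_i(y-y_j)+\epsilon T$ for all $i$, and the failure of (i) bounds the sum over $j\le i<N'$. Adding the three contributions proves (\ref{unif}).

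By (\ref{sumF}) and the ergodic theorem for $\theta$ and $\theta^{-1}$, almost surely both $\omega$ and $\theta^{-n}\omega$ belong to $D_k\setminus F_k$ for all large $k$. Apply (\ref{unif}) at $\omega$ with $x=0$, and at $\theta^{-n}\omega$ with $x=S_{-n}(\omega)/b(m)$. In the second case use $S_{s-n}(\omega)=S_{-n}(\omega)+S_s(\theta^{-n}\omega)$. Dividing by $\ell$, we obtain
$$\limsup_{k\to\infty}\int VdL_{t_k}^\pm\le\Lambda+1+3\epsilon+2\epsilon\|V\|_\infty\quad a.s.$$
Finally, for $t_k\le s\le t_{k+1}$,
$$\Big|\int VdL_s^\pm-\int VdL_{t_k}^\pm\Big|\le2\|V\|_\infty\Big(1-\frac{t_k}s\Big)+\sup_x\Big|V\Big(\frac{a_{t_k}}{a_s}x\Big)-V(x)\Big|.$$
Here $t_{k+1}/t_k\to\beta$ and $a_{t_{k+1}}/a_{t_k}\to\beta^{1/\alpha}$. The theorem follows on letting $\beta\downarrow1$ and $\epsilon\downarrow0$ along sequences. $\Box$

\section{Recurrence of small deviations}\label{recur}

We turn to the main step of the paper.

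\begin{theorem}\label{thRecur}
Suppose that {\rm(Q)} holds. Let $\varphi\in C_c^\infty(B_c)$ with $\|\varphi\|_2=1$ and $\En(\varphi)<1$. Then almost surely there is a sequence of times $t\to\infty$ along which $L_t^\pm\to\varphi^2dx$ vaguely and $\limsup M_t^\pm/a_t\le c$.
\end{theorem}

The following lemma takes the place of a rate of convergence. For $F\in\F$, let $\Gamma(F;m,n)$ be the event that some $F$-time in $[0,n]$ is immediately followed, or immediately preceded, by $m$ consecutive integers that are not $F$-times.

\begin{lemma}\label{lemKac}
If $\P(F)>0$ and $n_k=O(2^k\log k)$, then
$$\sum_{k}\frac{\P(\Gamma(F;2^k,n_k))}{\log k}<\infty .$$
\end{lemma}

{\bf Proof.} Let $\varrho^\pm$ be the first return time to $F$ under $\theta^{\pm1}$. By Kac's formula, $\E[\varrho^\pm;F]=1$. By stationarity,
$$\P(\Gamma(F;m,n))\le(n+1)\big\{\P(F,\varrho^+>m)+\P(F,\varrho^->m)\big\}.$$
It remains to note that $\sum_k2^kI\{\varrho^\pm>2^k\}\le2\varrho^\pm$. $\Box$

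\bigskip
{\bf Proof of Theorem \ref{thRecur}.} For large $k$, define $t_k$ by $t_k/\log\log t_k=2^k$. Then $a_{t_k}=b(2^k)$ and $t_k\sim2^k\log k$. Let $V\in C_c(\R^d;\R^q)$, $v=\int V\varphi^2$ and $\epsilon>0$, and put
$$C_k^\pm=\Big\{M_{t_k}^\pm\le(c+\epsilon)b(2^k),\ \ \Big|\int VdL_{t_k}^\pm-v\Big|\le\epsilon\Big\}.$$
It suffices to show that $\P(C_k^\pm\ i.o.)=1$. Indeed, we may then take for $V$ the first $q$ members of a uniformly dense sequence in $C_c(\R^d)$, take $\epsilon=1/q$, and choose a diagonal sequence.

Fix a sign, and suppose to the contrary that for some $k_0$ the set
$$H=\bigcap_{k\ge k_0}(C_k^\pm)^c$$
has positive probability. We shall show that the $H$-times then have more long gaps than Lemma \ref{lemKac} allows.

\medskip
{\em Step 1. Choice of the good set.} For the plus sign, choose $\kappa>0$ such that $H'=\{\P(H|\F_0)\ge\kappa\}$ has positive probability. For the minus sign we have $H\in\F_0$, and we take $H'=H$ and $\kappa=1$.

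Fix $\gamma\in(\En(\varphi),1)$ and $\eta=\epsilon/4$. Take $0<r<\min(c,\epsilon/2)$ such that $|V(x)-V(y)|\le\epsilon/4$ whenever $\|x-y\|\le r$. Choose $T\ge2$ so large that Lemma \ref{lemLow} applies, $2\|V\|_\infty/T\le\epsilon/4$, and $p:=e^{-\gamma T}\le1/2$. With $\mathcal N$ from that lemma, choose $m_0$ such that
$$G=H'\cap G(\mathcal N,m_0)\in\F_0$$
has positive probability. Neither $G$ nor $H$ depends on $k$.

From now on $k\ge k_0$ is large, and
$$m=2^k,\qquad t=t_k,\qquad N=\Big\lceil\frac t{Tm}\Big\rceil+1,\qquad n=N(T+1)m=O(2^k\log k).$$
We write $\Gamma_k(F)=\Gamma(F;m,n)$.

\medskip
{\em Step 2. A chain of confined blocks.} Put $\tau_0=0$, and let $\tau_{i+1}$ be the first $G$-time not smaller than $\tau_i+Tm$. Set
$$w_i(u)=\frac{S_{\tau_i+mu}}{b(m)},\qquad u_i=\frac{\tau_{i+1}-\tau_i}m\ge T.$$
Let $E_0=G$. Let $E_{i+1}$ be the part of $E_i$ on which $u_i\le T+1$ and
$$\sup_{0\le u\le u_i}\|w_i(u)\|<c+r,\qquad\sup_{T-1\le u\le u_i}\|w_i(u)\|<r,\qquad\Big|\frac1T\int_0^TV(w_i(u))du-v\Big|<\eta .$$
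These conditions involve the path only up to time $\tau_{i+1}$, so $E_i\in\F_{\tau_i}$ for every $i$. On $E_i$, the time $\tau_i$ is a $G$-time, $\tau_i\le i(T+1)m$ and $\|w_i(0)\|\le r$. Lemma \ref{lemLow} therefore gives
$$\P(E_i\cap\{w_i\in\mathcal A_T\})\ge p\,\P(E_i).$$

Let $i<N$, and suppose that $E_i\cap\{w_i\in\mathcal A_T\}$ occurs but $E_{i+1}$ does not. Then $[\tau_i+Tm,\tau_i+(T+1)m]$ contains no $G$-time. The last $G$-time before this interval lies in $[\tau_i,\tau_i+Tm)\subset[0,n]$, so $\Gamma_k(G)$ occurs. Thus $\P(E_{i+1})\ge p\,\P(E_i)-\P(\Gamma_k(G))$. Iterating, and using $p\le1/2$, we get
\begin{equation}\label{chain}
\P(E_N)\ge p^N\P(G)-2\P(\Gamma_k(G)).
\end{equation}

\medskip
{\em Step 3. A chain produces many consecutive $C_k^\pm$-times.} Put
$$J^+=[(T-1)m,\,Tm],\qquad J^-=[\tau_{N-1}+(T-1)m,\ \tau_{N-1}+Tm].$$
We claim that on $E_N$ every integer $j\in J^\pm$ is a $C_k^\pm$-time.

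Let $\Delta=[j,j+t]$ for the plus sign and $\Delta=[j-t,j]$ for the minus sign. By the choice of $N$, $\Delta\subset[0,\tau_N]$. On $E_N$ we have $\|S_j\|<rb(m)$, and $\|S_s\|<(c+r)b(m)$ for $0\le s\le\tau_N$. Hence $\|S_s-S_j\|\le(c+\epsilon)b(m)$ on $\Delta$, which is the first requirement.

On each interval $[\tau_i,\tau_i+Tm]$ with $i<N$, the average of $V(S_s/b(m))$ is within $\eta$ of $v$. Remove from $\Delta$ those of these intervals which it contains. What remains is covered by at most two further such intervals and by $N$ gaps of length at most $m$. Its length is thus at most $2Tm+Nm\le t/T+(2T+2)m$. Since $m/t\to0$, for large $k$ we have
$$\Big|\frac1t\int_\Delta V\Big(\frac{S_s}{b(m)}\Big)ds-v\Big|\le\eta+2\|V\|_\infty\Big(\frac1T+\frac{(2T+2)m}t\Big)\le\frac{3\epsilon}4.$$
Replacing $S_s$ by $S_s-S_j$ changes the average by at most $\epsilon/4$. This proves the claim.

\medskip
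{\em Step 4. The contradiction.} By Step 3, on $E_N$ none of the $m+1$ integers of $J^\pm$ is an $H$-time.

For the minus sign, $0$ is an $H$-time on $E_N$, because $G\subset H$. The last $H$-time before $J^-$ then lies in $[0,n]$, and $\Gamma_k(H)$ occurs.

For the plus sign, $\tau_N$ is an $H'$-time on $E_N\in\F_{\tau_N}$. By (\ref{markov}),
$$\P(E_N\cap\{\tau_N\text{ is an }H\text{-time}\})\ge\kappa\,\P(E_N).$$
On the event on the left, the first $H$-time after $J^+$ is at most $\tau_N\le n$, and again $\Gamma_k(H)$ occurs.

In both cases $\kappa\,\P(E_N)\le\P(\Gamma_k(H))$. Together with (\ref{chain}), this gives
\begin{equation}\label{key}
p^N\P(G)\le2\P(\Gamma_k(G))+\kappa^{-1}\P(\Gamma_k(H)).
\end{equation}
Now $TN\le\log\log t_k+2T$, so $p^N\ge e^{-2\gamma T}(\log t_k)^{-\gamma}\ge c_1k^{-\gamma}$ for some $c_1>0$. Divide (\ref{key}) by $\log k$ and sum over large $k$. The left side diverges, because $\gamma<1$. The right side converges, by Lemma \ref{lemKac}. This contradiction proves the theorem. $\Box$

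\section{Examples}\label{ex}

{\bf Proof of Proposition \ref{examples}.} Let $(\varepsilon_k)_{k\in\Z}$ be independent symmetric signs, independent of all other variables below, and put $W_n=\varepsilon_1+\cdots+\varepsilon_n$. We use the fact that the product of a Bernoulli shift with an ergodic system is ergodic.

\medskip
(a) Let $U$ be uniformly distributed on the $2$-adic integers. Let $\theta$ shift the signs and add $1$ to $U$, and put $\F_0=\sigma(U,\varepsilon_k,k\le0)$. For $j\ge3$, let $d_j(k)$ be the distance from $k+U$ to $0$ in $\Z/2^j\Z$. Define
$$h_j=2^{j/2}(\log j)^{-1/4},\qquad g_k=\sum_{j\ge3}\big(h_j-j^{-2}d_j(k)\big)^+,\qquad X_k=\varepsilon_k+g_k-g_{k-1}.$$
The probability that the $j$-th term of $g_k$ is non-zero for some $k\in[0,n]$ is at most
\begin{equation}\label{spike}
(n+2j^2h_j+1)2^{-j}.
\end{equation}
So $g_k$ is a.s.\ finite. Moreover $|X_k|\le1+\sum_{j\ge3}j^{-2}<2$ and $S_n=W_n+g_n-g_0$.

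For fixed $C$, the terms with $2^j\le Cn$ add up to $o(\sqrt n)$. By (\ref{spike}), all the other terms vanish on $[0,n]$ with probability at least $1-2/C-o(1)$. Hence $\max_{0\le k\le n}g_k/\sqrt n\to0$ in probability. As the $g_k$ are $\F_0$-measurable, $Q^\omega_{m,1}\to Q_1$ in probability.

For large $j$, let $k\in[2^j,2^{j+1})$ satisfy $d_j(k)=0$, so that $g_k\ge h_j$. Put $i=[2j/3]$ and $k'=k-2^i$. We estimate the terms of $g_{k'}$, with index $l$, in three ranges.
\begin{itemize}
\item The terms with $l\le i$ add up to $O(2^{j/3})$.
\item For $i<l\le6j/5$ we have $d_l(k')\ge2^i>l^2h_l$, so these terms vanish.
\item By (\ref{spike}), the terms with $l>6j/5$ all vanish on $[0,2^{j+1}]$, except with probability $O(2^{-j/5})$.
\end{itemize}
By Hoeffding's inequality given $U$, we also have $|W_k-W_{k'}|\le j2^{i/2}$, except with probability $2e^{-j^2/2}$. The Borel--Cantelli lemma gives $S_k-S_{k'}\ge h_j-O(j2^{j/3})$ for all large $j$, a.s. Therefore, for some $c>0$ and all large $n$,
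$$\max_{k\le n}|S_k|\ge c\sqrt n\,(\log\log n)^{-1/4}\quad a.s.$$
So the liminf in (\ref{chung}) is infinite.

\medskip
(b) Let $\zeta_k$ be i.i.d.\ and positive, with $\P(\zeta_0>x)=1/(x^2\log x)$ for $x\ge e$. Put $X_k=\varepsilon_k+\zeta_k-\zeta_{k-1}$ and $\F_0=\sigma(\varepsilon_k,\zeta_k,k\le0)$. Then $S_n=W_n+\zeta_n-\zeta_0$. The variable $\max_{1\le k\le n}\zeta_k/\sqrt n$ is independent of $\F_0$ and tends to $0$ in probability, so (Q) holds. On the other hand, $\sum_n\P(\zeta_n>C\sqrt{n\log\log n})=\infty$ for every $C$. The second Borel--Cantelli lemma and the law of the iterated logarithm for $W_n$ give the assertion.

\medskip
(c) Let $(\eta_k)$ be the indicator sequence of a stationary renewal process whose integer spacing $\varrho\ge1$ has finite mean, and put $X_k=\eta_k\varepsilon_k$. This is a bounded stationary ergodic martingale difference sequence with positive variance. We have
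$$\P\Big(\max_{k\le n}|S_k|=0\Big)=\P(\eta_1=\cdots=\eta_n=0)=\frac{\E(\varrho-n)^+}{\E\varrho}.$$
By the choice of $\varrho$, the right side can be made to tend to $0$ as slowly as we wish. $\Box$

\end{document}
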